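# Cube-truncated Hadamard simplices via one rounding lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedev recently answered questions of Santos on the integrality, smoothness and normality of Hadamard simplices truncated by cubes. We give short, self-contained proofs of his main results. His two separate decomposition arguments are replaced by one, consisting of a rank count and a lemma about the three-dimensional cube. The simpler proofs also give more: the additive term in the normality bounds drops from $N-2$ to an absolute constant, and every Hadamard matrix of order $N\ge12$ has a nonintegral truncation.

## 1. Introduction

Mark a column of a Hadamard matrix of order $N\ge4$, make it all ones by changing row signs, and delete it. Recall that $4\mid N$, and put $d=N-1$. The remaining rows $v_1,\dots,v_N\in\{\pm1\}^d$ satisfy $v_i\cdot v_l=-1$ for $i\ne l$. Throughout, $m$ and $n$ are positive odd integers with $n<m<dn$. Santos [6] considered
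$$
P_{m,n}=\{x\in[-n,n]^d:\ v_i\cdot x\ge-m\ \text{ for all } i\}
$$
in the affine lattice $(n+2\mathbb Z)^d$. The chart $y=(x+n\mathbf 1)/2$ identifies this lattice with $\mathbb Z^d$. In this chart, a polytope $Q$ is

- *integral* if its vertices lie in $\mathbb Z^d$;
- *normal* if it is integral and, for every $k\ge1$, each integer point of $kQ$ is a sum of $k$ integer points of $Q$;
- *smooth* if it is integral and the primitive facet normals at each vertex form a basis of $\mathbb Z^d$.

### Previous results

The best previous results, and the only previous proofs I know, are due to Lebedev [4].

1. $P_{m,n}$ is smooth exactly when $m>(d-1)n/2$ and $m/n$ is not an odd integer. It is normal when $m>(d-1)n/2$ (Theorem 2.6, Corollary 3.2).
2. For $N\ge8$ it is normal when $m\ge(d-3)n/2+N-2$ (Theorem 4.6).
3. For Sylvester matrices of order $N\ge16$, put $\rho=3N/8-1$. Then $P_{m,n}$ is integral for $m\ge\rho n$, nonintegral for $m=\rho n-2$, and normal for $m\ge\rho n+N-2$ (Theorem 4.8). For $N=16$, the integral polytope $P_{5,1}$ is not normal (Proposition 3.3).
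4. $P_{m,n}$ is integral if $d\le7$, or if $d\ge15$ and $m\ge(d-5)n/2$. For the Paley matrix of order 12, it is nonintegral when $m<7n/3$ and $m-n\equiv2\pmod4$. So eleven is the least dimension of a nonintegral example (Section 2).

### What is new

We prove the following theorem, which contains all four statements.

**Main Theorem.** *Let $\rho=\frac14\max\|w\|_1$, where $w$ ranges over the sums of four distinct rows.*

1. *$P_{m,n}$ is smooth if and only if $m>(d-1)n/2$ and $m/n$ is not an odd integer. It is normal whenever $m>(d-1)n/2$. In particular, every smooth $P_{m,n}$ is normal.*
2. *$P_{m,n}$ is integral if $m\ge\rho n$, and normal if $m\ge\rho n+6$. One always has $\rho\le(d-3)/2$.*
3. *Take any marked column of any matrix equivalent, under signed row and column permutations, to the Sylvester matrix of order $N\ge16$. Then $\rho=3N/8-1$. For every odd $n$, the polytope $P_{\rho n-2,n}$ has an explicit nonlattice vertex. The polytope $P_{\rho,1}$ is integral but not normal.*
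4. *$P_{m,n}$ is integral if $m\ge(d-5)n/2$, hence always if $d\le7$. It is nonintegral if $N\ge12$, $m\le(3-8/N)n$, and $N/2-2$ does not divide $m-n$. In particular, $P_{5,3}$ is nonintegral for every Hadamard matrix of order at least 12.*

The main simplification concerns normality. In [4], statement 1 rests on an exchange algorithm with a potential function. Statements 2 and 3 rest on a separate chain of four results: a description of the inverses of small sign matrices, a classification of the vertices of three-slab polytopes, an optimization estimate for the rounding error, and an extraction theorem.

Section 2 replaces both arguments. To split $Z\in kQ$, we do not round $Z/k$. We first move to a point with at most six noninteger coordinates. The trivial bound on the rounding error then suffices, and it does not depend on the dimension. The same lemma removes all determinant calculations from the integrality proofs. The Paley matrix computation is replaced by a formula valid for every Hadamard matrix.

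### Credit

No result of [4] is assumed, but several of its ideas are reused:

- protecting three inequalities during rounding, and the principle that three constraints cannot exclude four choices;
- the equality argument behind (R) below;
- the proof of the smoothness criterion, the Sylvester vertex, and the norm estimates of Section 5.2, which are shortened here;
- the examples in dimensions eleven and fifteen, which ours generalize.

Splitting off a summand at a vertex of $Q\cap(Z-(k-1)Q)$ goes back to Baum and Trotter [1]; see also [3]. Reducing the number of fractional coordinates before rounding is the method of Beck and Fiala [2].

## 2. Boxes cut by sign vectors

Let $B\subset\mathbb R^d$ be an integer box, that is, a product of intervals with integer endpoints. Consider finitely many *slacks*
$$
s_i(y)=v_i\cdot y-b_i,
$$
where the $v_i\in\{\pm1\}^d$ are arbitrary and the $b_i$ are integers of the same parity. Put
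$$
Q=\{y\in B:\ s_i(y)\ge0\text{ for all }i\}.
$$
At an integer point all slacks have the same parity, and we call the point *even* or *odd* accordingly. A unit step changes the parity.

Let $F(y)$ be the set of noninteger coordinates of $y$. The *cell* of $y$ is the cube $\prod_j[\lfloor y_j\rfloor,\lceil y_j\rceil]$. Its corners are the *roundings* of $y$. We use the standard description of vertices.

> **(V)** Let $y$ be a vertex of a polytope cut from an integer box by linear constraints. Let $J$ be a set of coordinates in which $y$ is strictly between the box bounds, for example $J=F(y)$. Then the normals of the cutting constraints tight at $y$, restricted to $J$, span $\mathbb R^J$.

**Lemma 1.** *Given $y\in\mathbb R^d$ and at most three slacks, some rounding of $y$ changes each of them by at most $1$, and does not change those that vanish at $y$.*

*Proof.* It suffices to find a rounding that changes the given slacks by less than 1, or an even rounding that changes them by at most 1.

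Intersect the cell of $y$ with the hyperplanes on which these slacks keep their values, and replace $y$ by a vertex of the intersection. By (V), the new cell is a face of the old one of dimension at most three.

If a corner has $\ell_1$-distance less than 1 from $y$, take it. Otherwise the cell is a square or a 3-cube. If it is a square, then $y$ is its centre and any even corner works.

Suppose it is a 3-cube with centre $o$, and restrict the given $v_i$ to its three coordinates. The distances from $y$ to the corners $o\pm v_i/2$ are $\frac32\mp v_i\cdot(y-o)$. Both are at least 1, so $|v_i\cdot(y-o)|\le\frac12$. One of the four long diagonals is parallel to none of the given $v_i$. Its even end $p$ satisfies $|v_i\cdot(p-o)|=\frac12$. Hence $|v_i\cdot(p-y)|\le1$. ∎

**Corollary 2.** *A vertex $y$ of $Q$ with $|F(y)|\le3$ is an integer point.*

*Proof.* By (V), $y$ is determined within its cell by at most three vanishing slacks. By Lemma 1 these also vanish at a corner. ∎

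Say that $A(r,c)$ holds if *any $r+1$ slacks have average at least $c$ at every point of $B$*. This condition bounds a rank.

> **(R)** If $A(r,c)$ holds and $y\in B$, then the $v_i$ with $s_i(y)\le c$, restricted to $F(y)$, have rank at most $r$.

Indeed, the sum of any $r+1$ such slacks attains its minimum over $B$ at $y$. So the sum of their normals vanishes on $F(y)$.

**Theorem 3.** *Let $1\le r\le3$. If $A(r,0)$ holds, then $Q$ is integral. If $A(r,2r-1)$ holds, then $Q$ is normal.*

*Proof.* Under $A(r,0)$, every vertex has $|F(y)|\le r$ by (V) and (R), so Corollary 2 applies.

Now assume $A(r,c)$ with $c=2r-1$. Let $Z=k\xi$ be an integer point with $\xi\in Q$ and $k\ge2$. Write $y^*=(Z-y)/(k-1)$. By induction on $k$, it suffices to find an integer point $p$ with $p,p^*\in Q$.

*Choose a vertex.* Let $y$ be a vertex of the polytope cut from the integer box $B'=\{y:\ y,y^*\in B\}$ by
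$$
s_i(y)\ge\min\{c,s_i(\xi)\},\qquad s_i(y^*)\ge\min\{c,s_i(\xi)\}\qquad\text{for all }i.
$$
This polytope is nonempty, since it contains $\xi=\xi^*$. We have $F(y)\subseteq F(y^*)$. So (V), together with (R) at $y$ and at $y^*$, gives $|F(y)|\le2r$.

*Round it.* Call $s_i$ *low* if $s_i(\xi)<c$. At most $r$ slacks are low. Let $p$ be the rounding of $y$ that Lemma 1 gives for them. Then $p\in B'$ and
$$
\|p-y\|_1<2r=c+1. \tag{1}
$$

*Check the slacks.* The integers $s_i(p)$ and $(k-1)s_i(p^*)$ differ from $s_i(y)$ and $(k-1)s_i(y^*)$, respectively, by $|v_i\cdot(p-y)|$.

If $s_i$ is not low, both old values are at least $c$, and (1) applies. If $s_i$ is low, then $s_i(y)=s_i(y^*)=s_i(\xi)$, because $k\xi=y+(k-1)y^*$. So either both old values are positive and change by at most 1, or both are zero and do not change.

In every case the two integers exceed $-1$. Hence $p,p^*\in Q$. ∎

## 3. Normality and smoothness: parts 1 and 2

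For $P_{m,n}$, take the slacks $s_i=(v_i\cdot x+m)/2$. In the chart they have linear parts $v_i\cdot y$. At a lattice point they are integers, and $s_i-s_l=\frac12(v_i-v_l)\cdot x$ is even for $i\ne l$, being a sum of $N/2$ odd numbers. So Section 2 applies.

Let $w$ be a sum of $q$ distinct rows. On the cube, the corresponding slacks have average at least $\frac12(m-n\|w\|_1/q)$. Moreover,
$$
\|w\|_2^2=q(N-q). \tag{2}
$$
For even $q$ the entries of $w$ are even, so $\|w\|_1\le q(N-q)/2$.

**Two rows.** Here $\|w\|_1\le d-1$. Both $m$ and $(d-1)n/2$ are odd, so $m>(d-1)n/2$ implies $A(1,1)$. Theorem 3 gives normality.

**Four rows.** Here $\|w\|_1\le2(d-3)$, so $\rho\le(d-3)/2$. The inequality $m\ge\rho n+2c$ implies $A(3,c)$. Theorem 3 gives integrality for $m\ge\rho n$ and normality for $m\ge\rho n+10$.

The constant 10 is already at most $N-2$ for every $N\ge12$. Section 6 lowers it to 6, which completes part 2 and also covers $N=8$.

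**Smoothness.** Every defining inequality gives a facet, since it is the only tight one at the corresponding point $-(m/d)v_i$ or $\pm ne_j$.

Suppose $m\le(d-1)n/2$. The point $-\frac m{d-1}(v_1+v_2)$ lies in $P_{m,n}$ and on two simplex facets. These facets therefore share a vertex. Their normals are congruent modulo 2, so they are not part of a lattice basis, and $P_{m,n}$ is not smooth.

Suppose $m>(d-1)n/2$. By $A(1,1)$, wherever one slack vanishes on the cube, all others are positive. At a vertex on exactly $d$ facets, the normals are thus $d$ signed unit vectors, or $d-1$ of them and one $v_i$. Either set is a lattice basis. The vertices on more than $d$ facets are exactly the cube vertices at which a slack vanishes. On the cube vertices, $v_i\cdot x/n$ takes precisely the odd values in $[-d,d]$. So such a vertex exists if and only if $m/n$ is an odd integer. This proves part 1. ∎

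## 4. Sylvester matrices: part 3

The matrix has entries $\epsilon_i\sigma_j(-1)^{i\cdot j}$, where $i,j\in\mathbb F_2^h$, $N=2^h$, and $\epsilon_i,\sigma_j$ are signs. Normalizing column $j_0$ turns them into $\sigma_j\sigma_{j_0}(-1)^{i\cdot(j+j_0)}$. Signed coordinate permutations preserve the cube and the lattice. We may therefore assume that the rows are the characters of $\mathbb F_2^h$, with column $0$ deleted.

Label columns by integers in binary. Let $v_1=\mathbf 1$, and let $v_2,\dots,v_5$ be the characters of the four lowest bits, lowest first. We use two standard Fourier expansions (cf. [5]). For $t_i=\pm1$, with $E_q$ the elementary symmetric polynomials,
$$
2|t_1+\dots+t_4|=3+E_2-E_4,\qquad 8\operatorname{sgn}(t_1+\dots+t_5)=3E_1-E_3+3E_5 .
$$
By symmetry, each is verified by substituting zero, one and two minus signs.

**The value of $\rho$.** Apply the first identity to four distinct rows with sum $w$, and add over all $N$ columns. Nontrivial characters sum to zero, so $2(\|w\|_1+4)\le3N$. Equality holds when the product of the four rows is nontrivial, as it is for $v_1,\dots,v_4$. Hence $\rho=3N/8-1$, an odd number that is at least 5.

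Put $g=\operatorname{sgn}(v_1+v_2+v_3+v_4-v_5)$, entrywise. The second identity expands $g$ in sixteen distinct characters, and $g$ has value 1 in the deleted column. Reading off coefficients gives
$$
v_i\cdot g=\rho\quad(i\le4),\qquad v_i\cdot g\le N/8-1\quad(i>4). \tag{3}
$$

**A nonlattice vertex.** Let $m=\rho n-2$, which is odd and lies strictly between $n$ and $dn$. By (3), at the cube vertex $-ng$ the first four slacks equal $-1$, and all others are at least $Nn/8-1\ge1$.

On $J=\{1,2,4,7\}$ we have $g|_J=(1,1,1,-1)$. Obtain $x$ from $-ng$ by adding $g|_J$ in these coordinates, a move into the cube. The labels in $J$ sum to zero in $\mathbb F_2^h$, so the entries of every row on $J$ have product 1. Those of $g$ have product $-1$. Hence every slack changes by $\pm1$.

The first four rows restrict to
$$
(1,1,1,1),\quad(-1,1,1,-1),\quad(1,-1,1,-1),\quad(1,1,-1,-1),
$$
so their slacks rise to 0. These restrictions are orthogonal. Thus $x$ is a vertex of $P_{m,n}$. Its coordinates on $J$ are even, so it is not a lattice point. Letting $n$ grow shows that no coefficient smaller than $\rho$ guarantees integrality.

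**An integral nonnormal member.** Let $(m,n)=(\rho,1)$. Then $A(3,0)$ holds, so the polytope is integral. At $-g$ the first four slacks vanish, and flipping coordinate $j$ adds $g_j(v_i)_j$ to $s_i$.

Flip coordinate 7, so that $(s_1,\dots,s_4)=(-1,1,1,1)$. Consider the 3-face of the cube through this point with free coordinates $14,13,11$. Flipping these adds $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$, respectively.

Each odd corner of this face has a slack equal to $-1$. At each even corner three slacks vanish, so all slacks are nonnegative by $A(3,0)$. The centre is the average of the even corners, so it lies in the polytope. In the chart, twice the centre is an integer point. A decomposition of it would use two opposite corners of the face, and one of those is odd. ∎

## 5. The least nonintegral dimension: part 4

### 5.1 Nonintegral examples

Let $N\ge12$, and define $a>0$ by $m=n+a(N/4-1)$. The hypotheses say that $aN/4\le2n$ and that $a$ is not an even integer. Choose a coordinate $j$ and rows $u,u'$ with $u_j=1$ and $u'_j=-1$. Put
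$$
x=nu-\frac a2(u+u')-\frac{aN}4e_j .
$$
Then $x_j=n-aN/4$. The other coordinates are $\pm(n-a)$ where $u,u'$ agree, and $\pm n$ where they differ. So $x$ lies in the cube. For every row $t\ne u,u'$,
$$
t\cdot x=-n+a-t_j\,\frac{aN}4\ge-m,
$$
with equality when $t_j=1$. Also $u'\cdot x=-m$ and $(u-u')\cdot x=N(n-a/2)\ge0$. Thus $x\in P_{m,n}$.

By orthogonality of columns, the rows with $t_j=1$ sum to $\frac12\sum_t(1+t_j)t=\frac N2e_j$. Replacing $u$ by $u'$ shows that
$$
\tfrac N2e_j-u+u'
$$
is a sum of rows tight at $x$. Its $j$-th entry is $N/2-2\ne0$. Its other nonzero entries occur where $x$ is at a cube bound.

So the $j$-th coordinate is constant on the smallest face containing $x$. Its value is $2n-m-a$, which is not an odd integer. That face contains no lattice point, so $P_{m,n}$ is nonintegral. ∎

### 5.2 Integrality for $m\ge(d-5)n/2$

Suppose $x$ is a nonlattice vertex, with chart point $y$, and let $J=\{j:|x_j|<n\}\supseteq F(y)$. By Corollary 2, $|F(y)|\ge4$. By (V), there are $|J|$ tight rows that are independent on $J$.

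Let $w$ be the sum of any four of them, and let $\nu$ be its number of entries $\pm4$. Then $\|w\|_1=\frac12\|w\|_2^2-4\nu$. Since $w|_J\ne0$, equation (2) gives
$$
2(d-5)n\le4m=-w\cdot x<n\|w\|_1=\bigl(2(d-3)-4\nu\bigr)n .
$$
So $\nu=0$: no four of these rows agree in any coordinate. A sum of five of them would then have all entries $\pm1$, and (2) would give $d=5(d-4)$. This is impossible because $4\mid d+1$. Hence $J=F(y)$ has four elements. Call the four rows $v_1,\dots,v_4$.

Take any three of these rows. Lemma 1 gives a rounding that keeps them tight. So the kernel of their $3\times4$ matrix on $J$, which is a line, is spanned by a vector with no zero entry. Thus no two columns are parallel. Up to sign the columns are the four vectors $(1,\pm1,\pm1)$, so the three rows are orthogonal on $J$.

It follows that $\sum_{j\in J}w_j^2=16$, so $|w_j|=2$ on $J$. By (2), $w$ vanishes on a set $K$ of exactly three coordinates, and $K\cap J=\emptyset$. The four numbers $\sum_{j\in K}(v_i)_jx_j$ are odd multiples of $n$ with sum zero. We may assume that the first is at most $-n$.

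Put $z=w-2v_1$, so that $\|z\|_2^2=4d$. On $K$ we have $z=-2v_1$. Off $K$ its entries are $0$ or $\pm4$, so their absolute values sum to $(4d-12)/4=d-3$. By independence, $z|_J\ne0$. Therefore
$$
-2m=z\cdot x>2n-(d-3)n=-(d-5)n,
$$
a contradiction. ∎

Hadamard matrices of order 12 exist, so eleven is the least dimension of a nonintegral member.

## 6. From 10 to 6

To finish part 2, we show that $A(3,3)$ implies normality. Run the proof of Theorem 3 with $r=c=3$. It requires only a rounding $p$ that satisfies the conclusion of Lemma 1 for the low slacks and has $\|p-y\|_1<c+1=4$.

Let $\ell$ be the rank of the low normals on $F=F(y)$. These normals are counted in both applications of (R), so
$$
|F|\le2r-\ell. \tag{4}
$$
If $|F|\le4$, the rounding from Lemma 1 works. If no slack is low, rounding to nearest integers works, with distance at most 3.

Otherwise $|F|=5$ and $\ell=1$, so on $F$ all low normals equal $\pm v$ for one sign vector $v$. Round two coordinates to nearest integers. If both are ties, break them so that their contributions to $v\cdot(p-y)$ cancel. The error in direction $v$ now lies in $(-1,1)$.

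Round the other three coordinates one at a time, keeping the error in that interval. This is possible because the two choices contribute amounts of opposite sign and of absolute value less than 1. Then the low slacks change by less than 1, and $\|p-y\|_1<1+3$. This completes the proof of the Main Theorem. ∎

**Remark.** The argument also gives the decomposition in Lebedev's general corner-cut theorem [4, Theorem 3.1]. Its hypothesis implies $A(1,\frac12)$, but imposes no parity condition on the $b_i$. Take $c=\frac12$ and round $y$ to nearest integers. By (4), the distance is at most $1<c+1$, and at most $\frac12$ if some slack is low. So neither Lemma 1 nor parity is needed there.
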